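# Right-convergence of sparse random graphs by interpolating the second moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik proved that the normalized log-partition function of a spin system on a sparse random hypergraph converges in probability, under a convexity condition and a soft-state condition. We give a short, self-contained proof of the full theorem. The idea is to interpolate $(\log Z)^2$ in place of $\log Z$. The resulting inequality gives the existence of the limit and concentration around it at once, so neither a concentration inequality nor a near-superadditivity lemma is needed. For a Poisson number of edges, the same proof replaces the soft-state condition by a moment condition on the one-vertex graph.

## 1. The theorem

Fix an integer $K\ge1$ and a real number $c>0$. A *graph* $G$ has a finite vertex set $V$ and a finite list $E$ of edges. Each vertex $v$ carries a potential $h_v:\mathbb R\to[0,\infty)$. An edge $e$ consists of a tuple $(v_1,\dots,v_K)\in V^K$, with repetitions allowed, and a potential $J_e:\mathbb R^K\to[0,\infty)$. For $x\in\mathbb R^V$ write $x_e=(x_{v_1},\dots,x_{v_K})$. The partition function is
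$$
Z(G)=\int_{\mathbb R^V}\prod_{v\in V}h_v(x_v)\prod_{e\in E}J_e(x_e)\,dx ,
$$
with $Z=1$ for the graph with no vertices. Finite spin sets, and hence weighted homomorphism counts, are the case of potentials that are constant on unit cells.

Fix the laws $\nu_h$ and $\nu_J$ of a random vertex potential $h$ and a random edge potential $J$. As usual, these are jointly measurable in the randomness and the spins. For a probability vector $p$ on $V$, a *$p$-edge* has $K$ vertices drawn independently from $p$ and an independent potential with law $\nu_J$. It is a *uniform edge* if $p$ is uniform on $V$.

Let $G(N,m)$ be the graph on $[N]=\{1,\dots,N\}$ with vertex potentials drawn from $\nu_h$ and with $m$ uniform edges, all independent. Let $P_N=G(N,M)$, where $M$ is an independent Poisson variable with mean $cN$.

There are three hypotheses.

**(B) Boundedness.** There are a set $\Omega\subseteq\mathbb R$ and constants $\rho_{\max},\alpha>0$ such that, almost surely, $h=0$ outside $\Omega$, $\int h\le\rho_{\max}$, and $J\le\alpha$.

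**(C) Convexity.** For all $n,r\ge1$ and $x^1,\dots,x^r\in\Omega^n$, the function
$$
Q_{x^1,\dots,x^r}(p)=\mathbb E\prod_{l=1}^r\bigl(\alpha-J_e(x^l_e)\bigr),\qquad e\text{ a $p$-edge},
$$
is convex on the set of probability vectors $p$ on $[n]$.

**(S) Soft states.** There are an interval $S=[0,\kappa)\subseteq\Omega$ and a constant $\rho_{\min}>0$ such that, almost surely, $\int_Sh\ge\rho_{\min}$, and $J(y)\ge\rho_{\min}$ for every $y\in\Omega^K$ with at least one coordinate in $S$.

Put
$$
f=\sup_{n\ge1}\frac1n\,\mathbb E\log Z(P_n).
$$

**Theorem 1.** *Under (B), (C) and (S), the number $f$ is finite and*
$$
\frac1N\log Z\bigl(G(N,\lfloor cN\rfloor)\bigr)\longrightarrow f
$$
*in $L^1$, and hence in probability.*

This contains Gamarnik's main theorem [6, Theorem 1], whose conclusion, right-convergence, is convergence in probability of this sequence. His Assumption 1, together with his requirement $\alpha\ge J_{\max}$, gives (B) and (S). His hypothesis on expected tensor products says that, for all $x^1,\dots,x^r\in\Omega^n$, the form
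$$
y\longmapsto\sum_{i_1,\dots,i_K\in[n]^r}y_{i_1}\cdots y_{i_K}\;
\mathbb E\prod_{l=1}^r\Bigl(\alpha-J\bigl(x^l_{i_1(l)},\dots,x^l_{i_K(l)}\bigr)\Bigr)
$$
is convex on $\mathbb R_+^{[n]^r}$. Substitute $y_{(v,\dots,v)}=p_v$ and set all other coordinates of $y$ to zero. This linear substitution turns the form into $Q_{x^1,\dots,x^r}(p)$, so (C) holds.

On the way to Theorem 1 we prove the following statement, which needs no soft states.

**Theorem 2.** *Assume (B), (C) and $\mathbb E[(\log Z(P_1))^2]<\infty$. Then $f$ is finite and $N^{-1}\log Z(P_N)\to f$ in $L^2$.*

## 2. Earlier proofs and what is new

The interpolation method is due to Guerra and Toninelli [7]. It was adapted to sparse graphs by Franz and Leone [5] and Panchenko and Talagrand [11]. Bayati, Gamarnik and Tetali [2] used an edge-by-edge form of it to treat independent sets, colourings and other models. Gamarnik's theorem unifies most of their results and allows continuous spins. For binary spins, (C) is hypothesis H2 of Abbe and Montanari [1].

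The proof in [6, Sections 4–5] has four parts.

1. It bounds $\log Z$. It also bounds, in terms of local degrees, the effect of changing a vertex potential or adding an edge (Lemmas 2–4).
2. It proves concentration, using a tail bound on the maximum degree, a stopped vertex-exposure martingale and the Azuma–Hoeffding inequality (Proposition 1).
3. It interpolates $\mathbb E\log Z$ (Proposition 2).
4. It deduces superadditivity up to an error $O(\sqrt N)$, and quotes a version of Fekete's lemma that tolerates this error.

The simplest later treatment that I know is that of Salez [12]. It covers prescribed degrees, but concerns ordinary graphs and parameters that change by a bounded amount when an edge is added, so it does not contain Theorem 1. It too combines interpolation of the mean, the near-superadditivity theorem of de Bruijn and Erdős [3], and Azuma–Hoeffding. Abbe and Montanari [1] have no bounded differences and obtain concentration from Friedgut's sharp-threshold theorem. Much deeper work, such as [4, 10], identifies the limit for certain models with finitely many spins.

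**What is new** is the following observation. After rescaling so that $Z\le1$, the usual interpolation applies equally well to $(\log Z)^2$, because the square of a power series with nonnegative coefficients has nonnegative coefficients. Per vertex, this bounds the *root mean square* of $-\log Z$ on a large graph, asymptotically, by its *mean* on any fixed smaller graph. A root mean square is never less than the mean, so the two have a common limit and the variance tends to zero.

This removes parts 2 and 4 entirely, and it does not lengthen part 3. Part 1 shrinks to one inequality, used only for integrability and to pass from a Poisson to a fixed number of edges. To my knowledge, this argument and Theorem 2 are new. The argument gives no rate for the fluctuations. Proposition 1 of [6] does, but that rate is not part of the main theorem.

The other ingredients are borrowed. The expansion in replicas and the use of a Poisson number of edges are standard [5, 11]. Edge-by-edge replacement and forcing spins into $S$ are as in [2, 6]. Interpolation has been applied before to other functions of $Z$, including $\log(1+Z)$ in [1], the indicator of satisfiability in [2], and powers of $Z$ in [13]. The comparison of two moments in Section 3.2 is the device behind the Kesten–Hammersley lemma on superconvolutive distributions [8, 9]. No result from these papers is assumed below.

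## 3. The proof

Replace $h$ by $h/\rho_{\max}$ and $J$ by $J/\alpha$. On a graph with $N$ vertices and $m$ edges, this subtracts $\log\rho_{\max}+(m/N)\log\alpha$ from $N^{-1}\log Z$. It subtracts $\log\rho_{\max}+c\log\alpha$ from $f$. Since $m/N\to c$ in $L^2$ in both random models, the conclusions are unaffected. The hypotheses are preserved, with a new $\rho_{\min}$. So we assume $\rho_{\max}=\alpha=1$, and write
$$
F(G)=-\log Z(G)\in[0,\infty],\qquad X_N=F(P_N),\qquad \|X\|_2=\bigl(\mathbb E[X^2]\bigr)^{1/2}.
$$
The function $F$ is additive over disjoint unions. Since $J\le1$ and $\int h\le1$, passing to a subgraph cannot increase $F$.

### 3.1. Interpolating the square

**Lemma 3.** *Assume (B) and (C). Let $N=n_1+\dots+n_k$ with all $n_j\ge1$. Let $Y_1,\dots,Y_k$ be independent, with $Y_j$ distributed as $X_{n_j}$. Then*
$$
\|X_N\|_2\le\|Y_1+\dots+Y_k\|_2 .
$$

*Proof.* Fix a graph $G$ on $[N]$ whose potentials satisfy (B), and let $e$ be a $p$-edge. We first show that
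$$
\Phi_G(p)=\mathbb E\bigl[F(G+e)^2\bigr]\in[0,\infty]
$$
is convex in $p$. If $Z(G)=0$, it is identically infinite. Otherwise let $\mu$ be the Gibbs measure of $G$, that is, the probability measure whose density is the integrand of $Z(G)$ divided by $Z(G)$. This density vanishes outside $\Omega^N$. We have
$$
Z(G+e)=Z(G)(1-t_e),\qquad t_e=\int\bigl(1-J_e(x_e)\bigr)\,\mu(dx)\in[0,1].
$$
Therefore
$$
F(G+e)^2=\Bigl(F(G)+\sum_{r\ge1}\frac{t_e^r}{r}\Bigr)^2=\sum_{r\ge0}b_r\,t_e^r, \tag{1}
$$
where the coefficients $b_r$ depend only on $G$ and are nonnegative, because $F(G)\ge0$. For $r\ge1$, Tonelli's theorem gives
$$
\mathbb E[t_e^r]=\int Q_{x^1,\dots,x^r}(p)\,\mu(dx^1)\cdots\mu(dx^r),
$$
which is convex in $p$ by (C). Taking expectations term by term in (1) shows that $\Phi_G$ is convex.

Now split $[N]$ into blocks of sizes $n_1,\dots,n_k$, and let $p_j$ be the uniform distribution on block $j$. A *block edge* is obtained by choosing $j$ with probability $n_j/N$ and then drawing a $p_j$-edge. The uniform distribution on $[N]$ is $u=\sum_j(n_j/N)p_j$, so
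$$
\Phi_G(u)\le\sum_j\frac{n_j}{N}\,\Phi_G(p_j). \tag{2}
$$
The left side is the mean of $F^2$ after adding a uniform edge to $G$. The right side is its mean after adding a block edge.

Condition on the number of edges of $P_N$, and replace its edges one at a time by independent block edges. No replacement decreases $\mathbb E[F^2]$: condition on the vertex potentials and all the other edges, and apply (2).

In the final graph, by Poisson splitting, the blocks contain independent Poisson numbers of edges with means $cn_j$. This graph is therefore a disjoint union of independent copies of $P_{n_1},\dots,P_{n_k}$, and its value of $F$ has the law of $Y_1+\dots+Y_k$. ∎

### 3.2. Proof of Theorem 2

Lemma 3 with blocks of size one gives $\|X_n\|_2\le n\|X_1\|_2<\infty$ for every $n$. Put
$$
\gamma=\inf_{n\ge1}\frac{\mathbb EX_n}{n}=-f\in[0,\infty).
$$
Fix $n$. Apply Lemma 3 with $k=\lfloor N/n\rfloor$ blocks of size $n$ and fewer than $n$ further blocks of size one. A sum of $k$ independent copies of $X_n$ has mean $k\,\mathbb EX_n$ and variance $k\operatorname{Var}X_n$. By the triangle inequality,
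$$
\|X_N\|_2\le k\,\mathbb EX_n+\sqrt{k\operatorname{Var}X_n}+n\|X_1\|_2 .
$$
Divide by $N$, let $N\to\infty$, and then take the infimum over $n$. This gives
$$
\limsup_{N\to\infty}\|X_N/N\|_2\le\gamma .
$$
On the other hand, $\mathbb EX_N/N\ge\gamma\ge0$ by the definition of $\gamma$. Hence
$$
\mathbb E\Bigl[\Bigl(\frac{X_N}{N}-\gamma\Bigr)^2\Bigr]
=\Bigl\|\frac{X_N}{N}\Bigr\|_2^2-2\gamma\,\frac{\mathbb EX_N}{N}+\gamma^2
\le\Bigl\|\frac{X_N}{N}\Bigr\|_2^2-\gamma^2 .
$$
The right side has upper limit at most $0$, so $X_N/N\to\gamma$ in $L^2$. ∎

### 3.3. Proof of Theorem 1

Write $\rho_{\min}=e^{-L}$, where $L\ge0$. For $U\subseteq V$, let $d_G(U)$ be the number of edges of $G$ that meet $U$. Let $G-U$ be the graph obtained by deleting $U$ and these edges.

Restrict the integral defining $Z(G)$ to those $x$ with $x_v\in S$ for all $v\in U$. By (S), every edge meeting $U$ then has $J_e(x_e)\ge e^{-L}$ wherever $\prod_vh_v(x_v)\ne0$. Once these factors are replaced by $e^{-L}$, each variable $x_v$ with $v\in U$ integrates out and contributes at least $e^{-L}$. Thus
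$$
F(G)\le F(G-U)+L\bigl(|U|+d_G(U)\bigr). \tag{3}
$$
Taking $U=V$ gives $0\le F(G)\le L(|V|+|E|)$. In particular $X_1\in L^2$, so Theorem 2 applies.

It remains to fix the number of edges. For given $N$, build all the graphs $G_m=G(N,m)$ from the same vertex potentials and one infinite sequence of uniform edges. Let $m\le m'$ with $m\le cN$, and let $U$ consist of the first vertex of each of the edges $m+1,\dots,m'$. Then $|U|\le m'-m$, and $G_{m'}-U$ is a subgraph of $G_m$. By (3) and monotonicity,
$$
0\le F(G_{m'})-F(G_m)\le L\bigl(|U|+d_{G_{m'}}(U)\bigr).
$$
Each of the first $m$ edges is independent of $U$, so it meets $U$ with probability at most $K(m'-m)/N$. There are $m'-m$ other edges. Therefore
$$
\mathbb E\,\bigl|F(G_{m'})-F(G_m)\bigr|\le L(2+Kc)(m'-m).
$$
Let $M$ be an independent Poisson variable with mean $cN$. Condition on $M$, and apply the last bound to the smaller and the larger of $M$ and $\lfloor cN\rfloor$. This gives
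$$
\mathbb E\,\bigl|F(G_M)-F(G_{\lfloor cN\rfloor})\bigr|
\le L(2+Kc)\,\mathbb E\bigl|M-\lfloor cN\rfloor\bigr|
\le L(2+Kc)\bigl(\sqrt{cN}+1\bigr).
$$
By Theorem 2, $F(G_M)/N\to-f$ in $L^2$. Hence $F(G_{\lfloor cN\rfloor})/N\to-f$ in $L^1$. ∎

## 4. A by-product: models without soft states

This section is not needed for Theorem 1.

**Corollary 4.** *Assume (B) and (C), and suppose that $\mathbb E[(\log Z(P_1))^2]<\infty$ for every $c>0$. Then, for all but countably many $c$, the sequence $N^{-1}\log Z(G(N,\lfloor cN\rfloor))$ converges in probability to $f=f(c)$.*

*Proof.* Normalize as in Section 3. The function $\gamma(c)=-f(c)$ is finite and nondecreasing, so it is continuous outside a countable set. Let $c$ be a point of continuity and let $0<c_-<c<c_+$. Couple the graphs $G_m$ as in Section 3.3, and take independent Poisson variables $M_\pm$ with means $c_\pm N$.

With probability tending to one, $M_-\le\lfloor cN\rfloor\le M_+$, and then
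$$
F(G_{M_-})\le F(G_{\lfloor cN\rfloor})\le F(G_{M_+}).
$$
After division by $N$, the outer terms converge in probability to $\gamma(c_-)$ and $\gamma(c_+)$, by Theorem 2. Let $c_\pm\to c$. ∎

**Example.** Talagrand's Research Problem 6.7.2 in [14], as formulated in [6, Conjecture 2], concerns $h(x)=e^{-x^2}$ and $\{0,1\}$-valued $J$. Let each edge forbid a random unit cube:
$$
J(y)=1-\prod_{i=1}^K\mathbf 1\{T_i\le y_i\le T_i+1\},
$$
where $T_1,\dots,T_K$ are independent standard Gaussians. Every point of $\mathbb R^K$ is forbidden with positive probability, so (S) fails.

Condition (B) holds with $\Omega=\mathbb R$ and $\alpha=1$. Condition (C) holds because
$$
Q_{x^1,\dots,x^r}(p)=\Bigl(\sum_vp_vq_v\Bigr)^K,\qquad
q_v=\mathbb P\bigl(x^1_v,\dots,x^r_v\in[T_1,T_1+1]\bigr)\ge0 .
$$
On a single vertex, $m$ edges forbid a set of spins of measure at most $m$. A subset of $[0,m+1]$ of measure at least one remains, so $e^{-(m+1)^2}\le Z\le\sqrt\pi$. The moment condition therefore holds for every $c$, and both Theorem 2 and Corollary 4 apply.

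## References

1. E. Abbe and A. Montanari, On the concentration of the number of solutions of random satisfiability formulas, *Random Structures Algorithms* 45 (2014); arXiv:1006.3786.
2. M. Bayati, D. Gamarnik and P. Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, *Ann. Probab.* 41 (2013), 4080–4115.
3. N. G. de Bruijn and P. Erdős, Some linear and some quadratic recursion formulas II, *Indag. Math.* 14 (1952), 152–163.
4. A. Coja-Oghlan and W. Perkins, Spin systems on Bethe lattices, *Comm. Math. Phys.* 372 (2019), 441–523.
5. S. Franz and M. Leone, Replica bounds for optimization problems and diluted spin systems, *J. Stat. Phys.* 111 (2003), 535–564.
6. D. Gamarnik, Right-convergence of sparse random graphs, *Probab. Theory Related Fields* 160 (2014), 253–278; arXiv:1202.3123. Numbering follows the arXiv version.
7. F. Guerra and F. L. Toninelli, The thermodynamic limit in mean field spin glass models, *Comm. Math. Phys.* 230 (2002), 71–79.
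8. J. M. Hammersley, Postulates for subadditive processes, *Ann. Probab.* 2 (1974), 652–680.
9. H. Kesten, contribution to the discussion of J. F. C. Kingman, Subadditive ergodic theory, *Ann. Probab.* 1 (1973), 883–909.
10. D. Panchenko, The Mézard–Parisi formula for diluted Potts models, arXiv:2611.20345 (2026).
11. D. Panchenko and M. Talagrand, Bounds for diluted mean-fields spin glass models, *Probab. Theory Related Fields* 130 (2004), 319–336.
12. J. Salez, The interpolation method for random graphs with prescribed degrees, *Combin. Probab. Comput.* 25 (2016), 436–447.
13. M. Talagrand, Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis, *J. Stat. Phys.* 126 (2007), 837–894.
14. M. Talagrand, *Mean Field Models for Spin Glasses, Volume I: Basic Examples*, Springer, 2011.
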